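\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}

\title[Dense lines and the Hilbert Property]{Dense lines and the Hilbert Property on Jacobian Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finitely generated field of characteristic zero. Gvirtz-Chen and Huang proved the Hilbert Property for the Kummer quotient of the Albanese torsor of any hyperelliptic curve over $K$. They deduced it for Jacobian Kummer varieties of curves of genus $2$ and of hyperelliptic curves of odd degree. Their proof rests on the weak Hilbert Property of abelian varieties.

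We give a short proof whose only arithmetic input is Hilbert's Irreducibility Theorem. It uses the monodromy of a covering along a dense complex line in the Jacobian, and it works over every Hilbertian field of characteristic zero.
\end{abstract}
\maketitle

\section{Introduction}
This article derives the Hilbert Property of Jacobian Kummer varieties from the elementary theory of covering spaces.

\subsection{Background}
Let $X$ be a variety over a field $K$ of characteristic zero. Following \cite[\S3.1]{Serre}, a subset of $X(K)$ is called \emph{thin} if it lies in a set of the form
\begin{equation}\label{eq:thin}
 Z(K)\cup f_1(Y_1(K))\cup\dots\cup f_r(Y_r(K)),
\end{equation}
where $Z\subsetneq X$ is closed and each $f_i:Y_i\to X$ is a dominant, generically finite morphism of $K$-varieties of degree $>1$.

\begin{definition}
The variety $X$ has the \emph{Hilbert Property} when $X(K)$ is not thin. A field over which $\BP^1$ has this property is \emph{Hilbertian}.
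\end{definition}

The property depends only on the function field of $X$ over $K$. By Hilbert's Irreducibility Theorem, every finitely generated field of characteristic zero is Hilbertian \cite[Chapter 9]{Lang}.

Corvaja and Zannier \cite{CZ} asked whether, for smooth projective simply connected varieties over a number field, Zariski density of rational points already implies the Hilbert Property. They singled out Kummer surfaces as a test case. Demeio \cite{Demeio} treated those attached to a product of two elliptic curves of positive rank, and Gvirtz-Chen and Mezzedimi \cite{GM} treated all of them after a finite extension of the ground field. The Jacobian case was settled, with no field extension, by Gvirtz-Chen and Huang \cite{GH}. See \cite{FJ} for a survey.

\subsection{Main results and discussion}
Let $K$ be a Hilbertian field of characteristic zero. Let $H$ be a \emph{hyperelliptic curve} over $K$, that is, a smooth, projective, geometrically integral curve of genus $g\geq1$ with a morphism $x:H\to\BP^1_K$ of degree $2$. The hyperelliptic involution acts on $\Jac(H)=\Pic^0_{H/K}$ and on $\Alb^1(H)=\Pic^1_{H/K}$, and we denote the quotients by $\Kum(\Jac(H))$ and $\Kum(\Alb^1(H))$. For finitely generated $K$, the following three statements are \cite[Theorems 1.3--1.5]{GH}.

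\begin{theorem}\label{dim2}
If $g=2$, then $\Kum(\Jac(H))$ has the Hilbert Property.
\end{theorem}

\begin{theorem}\label{higher}
If $H$ has an equation $y^2=f(x)$ with $f\in K[x]$ separable of degree $2g+1$, then $\Kum(\Jac(H))$ has the Hilbert Property.
\end{theorem}

Both are consequences of the main theorem.

\begin{theorem}\label{alb}
For every hyperelliptic curve $H$ over $K$, the quotient $\Kum(\Alb^1(H))$ has the Hilbert Property.
\end{theorem}

The proof in \cite{GH} sorts the covers of $\Kum(\Alb^1(H))$ into three types and treats each by its own method. The essential type consists of the covers that remain ramified over $\Alb^1(H)$. For these it applies, over the field $K(H)$, the weak Hilbert Property of abelian varieties \cite[Theorem 1.3]{CDJLZ}. This is a deep arithmetic theorem of Corvaja, Demeio, Javanpeykar, Lombardo and Zannier. The recent work of Xu \cite{Xu} on generalised Kummer varieties relies on it too. Javanpeykar \cite{Jav} has obtained function field versions of that theorem from cases of the geometric Bombieri--Lang conjecture, for which see Xie--Yuan \cite{XY} and Gao \cite{Gao}.

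The proof below uses none of these results, and it treats all covers by one argument. Besides the basic theory of Jacobians, it needs only Kronecker's density criterion and the description of the fundamental group of the complement of a divisor by meridians.

\subsection{Strategy and outline}
For odd $n$, the $n$-th multiple of $H\subset\Alb^1(H)$ maps to a rational curve on the Kummer quotient. It is enough to show that finitely many given covers all stay irreducible over one such curve, and this can be checked over $\BC$. Near a very general point, multiplication by a large $n$ stretches $H$ until it approximates a complex line that is dense in the Jacobian. Monodromy groups cannot shrink under small perturbations, and every translate of this line comes arbitrarily close to every other. Hence all translates have the same monodromy group. This group is normal and contains all the ramification. The remaining quotient comes from the period lattice, and is dealt with by taking $n$ coprime to its order.

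Several ingredients are borrowed. The passage to $\Alb^1(H)$, the use of these rational curves and the coprimality condition are taken from \cite{GH}. Rescaling sections of large height of an abelian scheme, so as to obtain a line in the limit, is an idea of Xie and Yuan \cite[\S\S2.3, 3.1]{XY}; in our setting it reduces to the definition of the derivative. Semicontinuity of monodromy is a standard tool in Lefschetz theorems for families of curves, see Koll\'ar \cite{Kollar}. The step that replaces \cite{CDJLZ} is Proposition~\ref{lines}.

We fix notation in \S\ref{sec:notation} and describe the rational curves in \S\ref{sec:curves}. The connectedness statements are proved in \S\ref{sec:pullback}, and the theorems are deduced in \S\ref{sec:proofs}.

\section{Notation and preliminaries}\label{sec:notation}
Varieties are integral, separated and of finite type over a field. Connected spaces are non-empty. A scheme of finite type over $\BC$ is connected in the Zariski topology exactly when it is so in the Euclidean topology. Given a covering $Y\to U$ of an open subset $U\subset A$ and a map $\phi:S\to A$, we write $\phi^*Y=\phi^{-1}(U)\times_UY$.

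We shall use three classical facts.
\begin{enumerate}
\item[(F1)] (Kronecker.) A subgroup of a compact real torus is dense if no non-trivial continuous character of the torus is trivial on it.

\item[(F2)] (General position; see e.g.\ \cite[\S1]{Nori}.) Let $B$ be a proper closed analytic subset of a connected complex manifold $M$. Then $M\setminus B$ is connected and $\pi_1(M\setminus B)\to\pi_1(M)$ is surjective. The kernel is normally generated by any choice of meridians, one for each irreducible component $D\subset B$ of codimension one. Here a \emph{meridian} of $D$ is the boundary of a small disc transverse to $D$ at a smooth point of $B$.

\item[(F3)] (See \cite[\S11.1]{BL}.) Let $H$ be a compact Riemann surface of genus $g\geq1$, and let $\iota:H\to\Jac(H)=\BC^g/\Lambda$ be an Abel--Jacobi map. Then $\iota$ is given by integrating a basis of the holomorphic $1$-forms, and $\Lambda$ is their lattice of periods. In particular $\iota_*:\pi_1(H)\to\Lambda$ is surjective.
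\end{enumerate}

\section{Rational curves on the Kummer quotients}\label{sec:curves}
Let $H$ be a hyperelliptic curve over any field $K$ of characteristic zero, with involution $\tau$. Put $J=\Jac(H)$ and $J^1=\Alb^1(H)$, and regard $H$ as a curve in $J^1$. Let $\kappa$ be the class of $x^*\mathcal O(1)$. Since $P+\tau P=\kappa$ for all $P\in H$, the involution acts by $z\mapsto-z$ on $J$ and by $w\mapsto\kappa-w$ on $J^1$. Write $q:J^1\to X=\Kum(J^1)$ for the quotient map.

\subsection{The curves}
For odd $n>0$, consider the $K$-morphism
\[
 \phi_n:H\to J^1,\qquad P\mapsto nP-\tfrac{n-1}{2}\,\kappa .
\]
It commutes with $\tau$. As $H/\tau=\BP^1_K$, there is a $K$-morphism
\[
 c_n:\BP^1_K\to X\qquad\text{with}\qquad c_n\circ x=q\circ\phi_n .
\]
Suppose that $\infty\in H(K)$ is fixed by $\tau$, so that $\kappa=2\infty$. Then
\begin{equation}\label{eq:trivial}
 J^1\xrightarrow{\ \sim\ }J,\qquad w\mapsto w-\infty
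\end{equation}
respects the involutions. It turns $\phi_n$ into $n\iota$, where $\iota(P)=P-\infty$.

\subsection{The two quotients in genus two}
The next result \cite[Chapter 16]{CF} is needed only for Theorem~\ref{dim2}. For completeness we include a proof, which is a symmetric form of the one in \cite[\S3.2]{GH}.

\begin{proposition}[Cassels--Flynn]\label{birational}
If $g=2$, then $\Kum(J)$ and $\Kum(J^1)$ are birational over $K$.
\end{proposition}
\begin{proof}
The map $J\times J^1\to J^1\times J^1$ given by $(z,w)\mapsto(P,Q)=(w+z,w-z)$ is geometrically an isogeny. Let $S$ be the preimage of $\{(P,Q)\in H\times H: Q\neq P,\tau P\}$. It is non-empty and smooth of pure dimension $2$. The commuting involutions $(z,w)\mapsto(-z,w)$ and $(z,w)\mapsto(z,\tau w)$ send $(P,Q)$ to $(Q,P)$ and $(\tau Q,\tau P)$ respectively, so they preserve $S$. Let $\Gamma$ be the group they generate.

By Riemann--Roch, a class of degree $2$ other than $\kappa$ contains just one effective divisor. On $S$ we have
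\[
 P+Q=2w\neq\kappa\qquad\text{and}\qquad P+\tau Q=\kappa+2z\neq\kappa .
\]
Hence $w$ determines $\{P-w,Q-w\}=\{z,-z\}$, and $z$ determines $\{P-z,\tau Q-z\}=\{w,\tau w\}$. The projections from $S/\Gamma$ to $\Kum(J)$ and to $\Kum(J^1)$ are therefore injective on geometric points. Since the characteristic is zero, any irreducible component of $S/\Gamma$ maps birationally to both surfaces.
\end{proof}

\section{Pullbacks of covers}\label{sec:pullback}

\subsection{Pullbacks to dense lines}\label{sub:lines}
Let $A=\BC^g/\Lambda$ be a complex abelian variety, let $B\subsetneq A$ be Zariski closed, and put $U=A\setminus B$. In this subsection and the next, density and convergence refer to the Euclidean topology.

Let $Y\to U$ be a connected finite unramified Galois covering with group $G$. A point $y\in Y$ above $a\in U$ defines a surjection $\rho_y:\pi_1(U,a)\to G$, by the rule that the lift of a loop $\gamma$ starting at $y$ ends at $\rho_y(\gamma)y$.

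Let $\phi:S\to A$ be a holomorphic map from a connected Riemann surface whose image meets $U$. For $s\in\phi^{-1}(U)$ and $y\in Y$ above $\phi(s)$, define the \emph{monodromy group}
\[
 G(\phi,s,y)=\rho_y\bigl(\phi_*\pi_1(\phi^{-1}(U),s)\bigr)\subset G .
\]
Since $\phi^{-1}(U)$ is connected by (F2), another choice of $(s,y)$ gives a conjugate subgroup. The pullback $\phi^*Y$ is connected if and only if $G(\phi,s,y)=G$.

\begin{lemma}\label{semicont}
Let $\psi_k:\{|z|<R_k\}\to A$ be holomorphic maps, where $R_k\in(0,\infty]$ tends to $\infty$. Suppose that they converge to $\psi:\BC\to A$ uniformly on compact sets. Let $\psi(s)\in U$, and let $y_k\to y$ be points of $Y$ above $\psi_k(s)$ and $\psi(s)$ respectively. Then $G(\psi,s,y)\subset G(\psi_k,s,y_k)$ for all large $k$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a loop in $\psi^{-1}(U)$ based at $s$. The loop $\psi\circ\gamma$ has positive distance from $B$. So for large $k$ the homotopy from $\psi\circ\gamma$ to $\psi_k\circ\gamma$ along shortest segments of $A$ stays in $U$, and the path of its base point lifts to a path from $y$ to $y_k$. Hence $\rho_y(\psi\circ\gamma)=\rho_{y_k}(\psi_k\circ\gamma)$. As $G$ is finite, finitely many loops $\gamma$ account for all of $G(\psi,s,y)$.
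\end{proof}

\begin{proposition}\label{lines}
Let $v\in\BC^g$ be such that $\BC v$ has dense image in $A$. For $a\in A$ define $\ell_a:\BC\to A$ by $\ell_a(z)=a+zv$. There is a normal subgroup $N\subset G$ with the following properties.
\begin{enumerate}
\item[(i)] For every $a\in A$, all monodromy groups of $\ell_a$ are equal to $N$.
\item[(ii)] For every $y\in Y$, the surjection $\pi_1(U)\to G/N$ induced by $\rho_y$ factors through $\pi_1(A)=\Lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Each $\ell_a$ has dense image, so it meets $U$. Let $m(a)$ be the common order of its monodromy groups. Reparametrising the line shows that $m(a+zv)=m(a)$ for all $z\in\BC$. Given $a,b\in A$, choose points $b_k\in\ell_b(\BC)$ tending to $a$. Lemma~\ref{semicont} gives $m(a)\leq m(b_k)=m(b)$ for large $k$. By symmetry, $m$ is constant.

For $y\in Y$ above $a\in U$, put $G_y=G(\ell_a,0,y)$. If $y_k\to y$, then $G_y\subset G_{y_k}$ for large $k$ by Lemma~\ref{semicont}, and equality holds because the orders agree. Thus $y\mapsto G_y$ is locally constant. Since $Y$ is connected, it has a single value $N$. As $G_{\sigma y}=\sigma G_y\sigma^{-1}$ for $\sigma\in G$, the subgroup $N$ is normal. Finally, for any $a\in A$ we have $G(\ell_a,s,y)=G(\ell_{a+sv},0,y)=N$.

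(ii) Let $D$ be a component of $B$ of codimension one, and let $D^\circ$ be the set of smooth points of $B$ lying on $D$. Suppose that the constant vector field $v$ is tangent to $D^\circ$ everywhere. Then for $b\in D^\circ$ its integral curve $\ell_b(z)$ lies in $D$ for small $z$, and so for all $z$ by the identity theorem. This contradicts density. Hence $\ell_b$ is transverse to $D$ at $b$ for some $b\in D^\circ$. The image under $\ell_b$ of a small circle around $0$ is then a meridian of $D$, and its monodromy lies in $N$ by (i). Since $N$ is normal, (F2) gives the claim.
\end{proof}

\subsection{Pullbacks to multiples of the curve}
Let now $\iota:H\to A=\Jac(H)$ be as in (F3), and let $U\subset A$ be a non-empty Zariski open subset.

\begin{lemma}\label{dense}
Some point of $H$ has a tangent vector whose image $v\in\BC^g$ under $d\iota$ spans a line with dense image in $A$.
\end{lemma}
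\begin{proof}
On a coordinate disc in $H$, view the derivative $\iota'$ as a map to $\BC^g$. Its components are linearly independent holomorphic functions by (F3). The non-trivial characters of $A$ are the maps $\exp(2\pi i\operatorname{Re}\lambda)$, where $\lambda$ runs through the countably many non-zero $\BC$-linear forms with $\operatorname{Re}\lambda(\Lambda)\subset\BZ$. Such a character is trivial on $\BC v$ only if $\lambda(v)=0$. Each function $\lambda\circ\iota'$ has at most countably many zeros, so some point $p$ of the disc is a zero of none of them. By (F1) we may take $v=\iota'(p)$.
\end{proof}

\begin{proposition}\label{multiples}
Let $Y\to U$ be a connected finite unramified covering of degree $d$. Then $(n\iota)^*Y$ is connected for all sufficiently large $n$ coprime to $d!$.
\end{proposition}
\begin{proof}
We may replace $Y$ by its Galois closure, whose group $G$ has order dividing $d!$. By Lemma~\ref{dense} there is a coordinate disc $\{|z|<1\}\subset H$ such that $v=\iota'(0)$ satisfies the hypothesis of Proposition~\ref{lines}. Let $N\subset G$ be the subgroup obtained there.

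Suppose that the assertion fails for an infinite sequence of positive integers $n$ coprime to $d!$. Since $A$ is compact, we may assume that $n\iota(0)$ tends to some $a\in A$ along this sequence. For $|z|<n$ put $\psi_n(z)=n\iota(z/n)$. On each compact subset of $\BC$ we have, uniformly,
\[
 \psi_n(z)=n\iota(0)+zv+O(1/n)\longrightarrow\ell_a(z).
\]
Choose $s\in\ell_a^{-1}(U)$ and $y$ above $\ell_a(s)$. For large $n$ we have $\psi_n(s)\in U$, and we choose $y_n$ above $\psi_n(s)$ with $y_n\to y$. By Proposition~\ref{lines}(i) and Lemma~\ref{semicont}, for large $n$,
\[
 N=G(\ell_a,s,y)\subset G(\psi_n,s,y_n)\subset G(n\iota,s/n,y_n)=:G_n .
\]

By Proposition~\ref{lines}(ii), $G/N$ is a quotient of $\Lambda$. By (F2) and (F3), the image of
\[
 \pi_1\bigl((n\iota)^{-1}(U)\bigr)\longrightarrow\pi_1(H)\xrightarrow{\ n\iota_*\ }\Lambda
\]
is $n\Lambda$. This surjects onto $G/N$, because $n$ is coprime to $|G|$. So $G_n$ contains $N$ and surjects onto $G/N$. Hence $G_n=G$ and $(n\iota)^*Y$ is connected, a contradiction.
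\end{proof}

\subsection{Pullbacks to the rational curves}
We return to the setting of \S\ref{sec:curves}.

\begin{corollary}\label{rational}
Let $V\subset X$ be a non-empty open subset over which $q$ is \'etale. Let $Y\to V$ be finite \'etale of degree $d$, with $Y$ geometrically connected. Then $c_n^*Y$ is a geometrically integral curve for all sufficiently large odd $n$ coprime to $d!$.
\end{corollary}
\begin{proof}
The scheme $c_n^*Y$ is \'etale over $\BP^1_K$, hence smooth, so it suffices to prove that it is geometrically connected. The data $H$, $x$, $V$ and $Y\to V$ descend to a finitely generated subfield of $K$, and this subfield embeds in $\BC$. Geometric connectedness is unaffected by extending the ground field. We may therefore assume that $K=\BC$, and identify $\phi_n$ with $n\iota$ by \eqref{eq:trivial}.

Put $U=q^{-1}(V)$ and let $Y'$ be a connected component of $Y\times_VU$. It has degree at most $d$ over $U$, so $\phi_n^*Y'$ is connected for the stated $n$ by Proposition~\ref{multiples}. It remains to see that
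\[
 \phi_n^*Y'\to c_n^*Y,\qquad (P,(y,u))\mapsto(x(P),y)
\]
is surjective. Let $(t,y)\in c_n^*Y$. The finite \'etale map $Y'\to Y$ is surjective because $Y$ is connected, so $(y,u)\in Y'$ for some $u\in U$. For $P\in H$ above $t$ we have $q(u)=c_n(t)=q(\phi_n(P))$. Thus $u$ is $\phi_n(P)$ or $\phi_n(\tau P)$, and in either case $(t,y)$ is in the image.
\end{proof}

\section{The Hilbert Property for the Kummer quotients}\label{sec:proofs}
In this section $K$ is Hilbertian of characteristic zero.

\subsection*{Proof of Theorem~\ref{alb}}
We must find a point of $X(K)$ outside a given set of the form \eqref{eq:thin}. Choose a non-empty open $V\subset X\setminus Z$ over which $q$ and all the $f_i$ are finite \'etale, and replace each $Y_i$ by $f_i^{-1}(V)$. Discard the $Y_i$ that have no $K$-point. The others are connected and have a $K$-point, so they are geometrically connected.

Apply Corollary~\ref{rational} to these $Y_i$ and to $V$ itself, with $n$ a sufficiently large prime. Then $T=c_n^{-1}(V)$ is a non-empty open subset of $\BP^1_K$, and each $c_n^*Y_i$ is an integral curve, finite over $T$ of degree $\deg f_i>1$. Since $K$ is Hilbertian, some $t\in T(K)$ lifts to a $K$-point of none of these curves. The point $c_n(t)\in V(K)$ then lies neither in $Z(K)$ nor in any $f_i(Y_i(K))$. \qed

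\subsection*{Proof of Theorem~\ref{dim2}}
By Proposition~\ref{birational}, $\Kum(J)$ is birational to $X$ over $K$, so Theorem~\ref{alb} applies. \qed

\subsection*{Proof of Theorem~\ref{higher}}
The unique point of $H$ above $x=\infty$ is $K$-rational and fixed by $\tau$. Hence \eqref{eq:trivial} induces a $K$-isomorphism $X\simeq\Kum(J)$, and Theorem~\ref{alb} applies again. \qed

\end{document}
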